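\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\IA{\operatorname{IA}}
\newcommand\im{\operatorname{im}}
\newcommand\ab{\operatorname{ab}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\bt{\mathbf{t}}
\newcommand\bw{\mathbf{w}}
\newcommand\bfm{\mathbf{m}}
\newcommand\tP{\widetilde{P}}

\title[A short computation of the stable Albanese homology]{A short computation of the stable Albanese homology of the IA-automorphism groups of free groups}
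\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\IA_n$ be the IA-automorphism group of the free group of rank $n$.
Its Albanese homology is the image of its rational homology in that of its abelianization.
Katada determined this $\GL(n,\Q)$-representation in degree $i$ for $n\ge 3i$.
We give a short and elementary proof of her theorem in the same range.
The upper bound follows from the associativity of a product defined by the Johnson homomorphism.
The lower bound follows by restricting a single weight space to free abelian subgroups.
The proof also yields the quadratic presentation of the stable Albanese cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n=\langle x_1,\dots,x_n\rangle$ be a free group of rank $n\ge 2$.
The action of $\Aut(F_n)$ on the abelianization of $F_n$ gives an exact sequence
\begin{gather*}
 1\to \IA_n\to \Aut(F_n)\to \GL(n,\Z)\to 1,
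\end{gather*}
whose kernel is called the \emph{IA-automorphism group}.
Put $H=H_1(F_n,\Q)$.
By work of Bachmuth \cite{Bachmuth}, Formanek \cite{Formanek}, Cohen--Pakianathan, Farb and Kawazumi \cite{Kawazumi}, the Johnson homomorphism identifies $H_1(\IA_n,\Q)$ with $\Hom(H,{\bigwedge}^2H)$.

In higher degrees, the part of the (co)homology seen by the abelianization is given by
\begin{align*}
 H^A_*(\IA_n,\Q)&=\im\bigl(H_*(\IA_n,\Q)\to H_*(\IA_n^{\ab},\Q)\bigr),\\
 H_A^*(\IA_n,\Q)&=\im\bigl(H^*(\IA_n^{\ab},\Q)\to H^*(\IA_n,\Q)\bigr).
\end{align*}
Following Church--Ellenberg--Farb \cite{CEF}, these mutually dual spaces are called the \emph{Albanese homology} and the \emph{Albanese cohomology}.
Pettet \cite{Pettet} computed them in degree $2$.
Katada \cite{Katada} computed them in degree $3$ and conjectured the answer in all degrees: it is the traceless part $W_*$ of the graded-symmetric algebra on $\bigoplus_{k\ge1}\Hom(H,{\bigwedge}^{k+1}H)$, recalled in Section \ref{secW}.
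She proved the conjecture for $n\gg i$ in the appendix to \cite{Lindell}, and in the following form in \cite{KatadaAlb}.

\begin{theorem}[Theorem \ref{main}, cf.\;\cite{KatadaAlb}]\label{intromain}
For $n\ge 3i$, there is a $\GL(n,\Q)$-equivariant isomorphism
\begin{gather*}
 F_i: H_i^A(\IA_n,\Q)\xrightarrow{\cong}W_i.
\end{gather*}
\end{theorem}

The proof in \cite{KatadaAlb} takes its lower bound from \cite[Theorem 6.1]{Katada}.
Its upper bound combines Lindell's calculus of directed graphs modulo the IH-relation \cite[Section 6]{Lindell} with a description of $W_*$ by wheeled PROPs and a computation of $\GL(n,\Z)$-invariants.

The purpose of this paper is to prove Theorem \ref{intromain} directly.
We use none of these results.
Apart from textbook facts, we quote only the computation of $H_1(\IA_n,\Q)$ and the decomposition of traceless tensors into irreducible representations.
The proof has two steps.

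First, the coordinates of the Johnson homomorphism are the structure constants of an associative, graded-commutative algebra over $H_A^*(\IA_n,\Q)$.
Coefficients and traces of products in this algebra define a map $W_i^*\to H_A^i(\IA_n,\Q)$.
Contracting one pair of indices in a monomial in these classes gives another such monomial, so the map is surjective by induction.

Second, injectivity can be tested on monomials whose indices are all distinct.
These are automatically traceless, and they are indexed by labelled set partitions.
To each labelled partition we attach a homomorphism $\Z^i\to\IA_n$, and the resulting matrix of restrictions is triangular with diagonal entries $\pm1$.

Several ingredients come from earlier work.
The quadratic relation in Lemma \ref{relation} and its proof are due to Kawazumi \cite[Lemma 2.1]{Kawazumi}.
Up to sign, our classes $t^I_c$ and $w^J$ are the coordinates of the restrictions to $\IA_n$ of his classes $h_p$ and $\overline h_p$, and our algebra is modelled on his construction of $h_p$ from cup powers on $F_n\rtimes\Aut(F_n)$.
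Kawazumi and Vespa \cite{KV} described the relations among these classes by means of the commutative operad.
Labelled partitions appear in Lindell's paper \cite{Lindell}, which adapts the methods of Kupers and Randal-Williams \cite{KRW}.
Our abelian subgroups are a version of Katada's abelian cycles \cite{Katada}, which have predecessors for Torelli groups \cite{CF}.
Kawazumi \cite{KawazumiBraid} used a triangularity argument on products of pure braid groups to prove the independence of the classes $\overline h_p$.
Our contribution is the reduction of the two bounds to a single contraction and a single weight space, where these ideas apply with very little computation.

\section{The stable Albanese homology of $\IA_n$}

Let $e_1,\dots,e_n$ be the basis of $H$ given by $x_1,\dots,x_n$, and let $e_1^*,\dots,e_n^*$ be the dual basis.
Summation indices run over $[n]=\{1,\dots,n\}$.

\subsection{Algebraic $\GL(n,\Q)$-representations}

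Put $H^{p,q}=H^{\otimes p}\otimes (H^*)^{\otimes q}$.
A \emph{contraction} $H^{p,q}\to H^{p-1,q-1}$ pairs one factor $H$ with one factor $H^*$.
The space $T_{p,q}$ of \emph{traceless tensors} is the common kernel of all contractions.
An \emph{insertion} $H^{p-1,q-1}\to H^{p,q}$ puts $\sum_c e_c\otimes e_c^*$ in one such pair of positions.
Insertions are adjoint to contractions for the positive definite forms that make the standard bases orthonormal.
Hence
\begin{gather}\label{decomp}
 H^{p,q}=T_{p,q}\oplus(\text{the sum of the images of the insertions}).
\end{gather}
The second summand is the annihilator of $T_{q,p}$, so the natural pairing between $T_{p,q}$ and $T_{q,p}$ is perfect.

For partitions $\lambda\vdash p$ and $\mu\vdash q$ with Specht modules $S^\lambda$ and $S^\mu$, put
\begin{gather*}
 V_{\lambda,\mu}=T_{p,q}\otimes_{\Q[\gpS_p\times\gpS_q]}(S^\lambda\otimes S^\mu).
\end{gather*}
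We use the following standard fact \cite[Theorem 1.1]{Koike}: $T_{p,q}$ is a direct sum of copies of these $V_{\lambda,\mu}$, and, as $(\lambda,\mu)$ ranges over all pairs of partitions, the non-zero $V_{\lambda,\mu}$ are irreducible and pairwise non-isomorphic $\GL(n,\Q)$-representations.

For disjoint subsets $C,A\subset[n]$, we say that a vector has \emph{weight $(C,A)$} if each diagonal matrix $\operatorname{diag}(z_1,\dots,z_n)$ acts on it by $\prod_{c\in C}z_c\prod_{a\in A}z_a^{-1}$.

\begin{lemma}\label{weight}
If $C,A\subset[n]$ are disjoint, $|C|=|\lambda|$ and $|A|=|\mu|$, then $V_{\lambda,\mu}$ contains a non-zero vector of weight $(C,A)$.
\end{lemma}

\begin{proof}
Put $p=|C|$ and $q=|A|$.
The weight space of $H^{p,q}$ has as a basis the tensors $e_{c_1}\otimes\dots\otimes e_{c_p}\otimes e^*_{a_1}\otimes\dots\otimes e^*_{a_q}$ in which the $c_j$ enumerate $C$ and the $a_j$ enumerate $A$.
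They are traceless because $C\cap A=\emptyset$, and $\gpS_p\times\gpS_q$ permutes them simply transitively.
So the weight space of $V_{\lambda,\mu}$ is isomorphic to $S^\lambda\otimes S^\mu\ne0$.
\end{proof}

\subsection{The representation $W_i$ and its dual}\label{secW}

Let $n>i$.
Place $U_k=\Hom(H,{\bigwedge}^{k+1}H)$ in degree $k\ge1$.
For $k\le i$ we have $U_k\cong V_{1^{k+1},1}\oplus{\bigwedge}^kH$, where the first summand is the traceless part of ${\bigwedge}^{k+1}H\otimes H^*$.
The representation $W_i$ of \cite{Katada,KatadaAlb} is the subspace of the graded-symmetric algebra $S^*(\bigoplus_k U_k)$ spanned by the images of the traceless tensors in all tensor products of these summands of total degree $i$.

We describe its dual by generators.
Let $P$ be the free graded-commutative algebra generated by $(H\otimes{\bigwedge}^{k+1}H^*)\oplus{\bigwedge}^kH^*$ in degree $k$, for all $k\ge1$.
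For a word $I=a_1\cdots a_l$ in the alphabet $[n]$, put $|I|=l$ and $e_I^*=e_{a_1}^*\wedge\dots\wedge e_{a_l}^*$.
The two kinds of generators are
\begin{gather*}
 \bt^I_c=e_c\otimes e_I^*\quad(\text{degree }|I|-1\ge1),\qquad
 \bw^J=e_J^*\quad(\text{degree }|J|\ge1).
\end{gather*}
Let $P^{i,p}$ be the span of the monomials
\begin{gather*}
 \bt^{I_1}_{c_1}\cdots\bt^{I_p}_{c_p}\,\bw^{J_1}\cdots\bw^{J_m}
\end{gather*}
of degree $i$, where $m\ge0$ is arbitrary.
Such a monomial has $p$ lower indices and $i+p$ upper indices, and $0\le p\le i$.
Its \emph{shape} $\kappa$ is the pair of partitions formed by the degrees of the factors of each kind.

Let $P_\kappa$ be the span of the monomials of shape $\kappa$.
Sending a basis tensor to the monomial with the same indices gives a surjection $H^{p,i+p}\to P_\kappa$.
It identifies $P_\kappa$ with the coinvariants of a finite group $\Gamma_\kappa$ of signed place permutations, generated by the permutations within each word and the interchanges of factors of the same kind and degree.
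The image of $T_{p,i+p}$ in $P_\kappa$ is therefore isomorphic to $(T_{p,i+p})_{\Gamma_\kappa}$.
Let $\tP^{i,p}\subset P^{i,p}$ be the direct sum of these images, and put $\tP^i=\bigoplus_{p=0}^i\tP^{i,p}$.

The same construction with $H$ and $H^*$ interchanged gives $W_i$, because a traceless tensor is in particular traceless in each factor ${\bigwedge}^{k+1}H\otimes H^*$.
Thus $W_i\cong\bigoplus_\kappa(T_{i+p,p})_{\Gamma_\kappa}$.
Over $\Q$, coinvariants of a finite group commute with duality, so
\begin{gather}\label{Wdual}
 W_i\cong(\tP^i)^*.
\end{gather}

\subsection{A product defined by the Johnson homomorphism}\label{secproduct}

Write $[x,y]=xyx^{-1}y^{-1}$, and embed ${\bigwedge}^2H$ in $H^{\otimes2}$ by $v\wedge v'=v\otimes v'-v'\otimes v$.
The \emph{Johnson homomorphism} $\tau:\IA_n\to U_1$ is defined by letting $\tau(f)(e_c)$ be the image of $f(x_c)x_c^{-1}$ under the homomorphism $[F_n,F_n]\to{\bigwedge}^2H$ that sends $[x,y]$ to the wedge product of the classes of $x$ and $y$.
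It induces a $\GL(n,\Z)$-equivariant isomorphism $H_1(\IA_n,\Q)\cong U_1$ \cite{Formanek,Kawazumi}.

Put $R=H_A^*(\IA_n,\Q)$.
Then $R$ is a quotient algebra of ${\bigwedge}^*U_1^*$.
In each degree the kernel is stable under scalar matrices and under $\SL(n,\Z)$, which is Zariski dense in $\SL_n$.
So the action of $\GL(n,\Q)$ descends to $R$.
The algebra $R$ is generated by the classes $t^{ab}_c=-t^{ba}_c\in R^1=\Hom(\IA_n,\Q)$ defined by
\begin{gather*}
 \tau(f)(e_c)=\sum_{a,b}t^{ab}_c(f)\,e_a\otimes e_b.
\end{gather*}

\begin{lemma}[Cf.\;{\cite[Lemma 2.1]{Kawazumi}}]\label{relation}
For all $a,b,c,u\in[n]$, the following holds in $R^2$:
\begin{gather}\label{IH}
 \sum_d\bigl(t^{ab}_d\,t^{dc}_u+t^{bc}_d\,t^{ad}_u\bigr)=0.
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta:F_n\to\Q\langle\!\langle e_1,\dots,e_n\rangle\!\rangle^\times$ be the Magnus expansion $x_u\mapsto1+e_u$.
For $f\in\IA_n$, let $\hat f$ be the continuous algebra endomorphism with $\hat f(e_u)=\theta(f(x_u))-1$.
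Then $\hat f\theta=\theta f$, and so $\widehat{fg}=\hat f\hat g$.
Since $\theta([x_a,x_b])=1+e_ae_b-e_be_a+\cdots$, we have
\begin{gather*}
 \hat f(e_u)=e_u+\sum_{a,b}t^{ab}_u(f)\,e_ae_b+\sum_{a,b,c}s^{abc}_u(f)\,e_ae_be_c+\cdots
\end{gather*}
for certain functions $s^{abc}_u:\IA_n\to\Q$.
The coefficient of $e_ae_be_c$ in $\widehat{fg}(e_u)=\hat f(\hat g(e_u))$ gives
\begin{gather*}
 s^{abc}_u(fg)-s^{abc}_u(f)-s^{abc}_u(g)
 =\sum_d\bigl(t^{ab}_d(f)\,t^{dc}_u(g)+t^{bc}_d(f)\,t^{ad}_u(g)\bigr).
\end{gather*}
Thus the standard cocycle representing the left side of \eqref{IH} is a coboundary.
\end{proof}

Let $B=R\otimes H^*$ be the free left $R$-module with basis $\xi^a=1\otimes e_a^*$, placed in degree $1$.
Define a non-unital product on $B$ by
\begin{gather*}
 (r\xi^a)(s\xi^b)=(-1)^{\deg s}\sum_c rs\,t^{ab}_c\,\xi^c\qquad(r,s\in R\text{ homogeneous}).
\end{gather*}
This product is $\GL(n,\Q)$-equivariant and $R$-bilinear in the graded sense.
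It is graded-commutative because $t^{ab}_c=-t^{ba}_c$.
It is associative by Lemma \ref{relation}, since
\begin{gather*}
 (\xi^a\xi^b)\xi^c=\sum_{d,u}t^{ab}_d\,t^{dc}_u\,\xi^u,\qquad
 \xi^a(\xi^b\xi^c)=-\sum_{d,u}t^{bc}_d\,t^{ad}_u\,\xi^u.
\end{gather*}
For a word $I=a_1\cdots a_l$, put $\xi^I=\xi^{a_1}\cdots\xi^{a_l}$.
For $|I|\ge2$ and $|J|\ge1$, define $t^I_c\in R^{|I|-1}$ and $w^J\in R^{|J|}$ by
\begin{gather*}
 \xi^I=\sum_c t^I_c\,\xi^c,\qquad w^J=\sum_c t^{Jc}_c.
\end{gather*}
These classes are alternating in their upper indices.
Hence $\bt^I_c\mapsto t^I_c$ and $\bw^J\mapsto w^J$ define a $\GL(n,\Q)$-equivariant homomorphism of graded algebras
\begin{gather*}
 \Phi:P\to R.
\end{gather*}
It is surjective because the $t^{ab}_c$ generate $R$.
We have the three identities
\begin{gather}\label{three}
 \sum_c t^I_c\,t^{cJ}_d=t^{IJ}_d,\qquad
 \sum_c t^I_c\,w^{cJ}=w^{IJ},\qquad
 \sum_c t^{Jc}_c=w^J,
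\end{gather}
where $J$ may be empty in the second one.
The first is the coefficient of $\xi^d$ in $\xi^I\xi^J=\xi^{IJ}$.
The second follows from the first on replacing $J$ by $Jd$ and summing over $d$.
The third is the definition of $w^J$.

\begin{proposition}\label{surj}
We have $\Phi(\tP^i)=R^i$.
\end{proposition}

\begin{proof}
We show $\Phi(P^{i,p})\subset\Phi(\tP^i)$ by induction on $p$.
For $p=0$ we have $P^{i,0}=\tP^{i,0}$.
Let $p\ge1$.
By \eqref{decomp}, $P^{i,p}$ is spanned by $\tP^{i,p}$ and by sums $\sum_cM_c$, where $M_c$ is a monomial with $c$ in one given lower position and one given upper position, all other indices being fixed.
The lower position belongs to a factor $\bt$.
The upper position belongs to another factor $\bt$, to a factor $\bw$, or to the same factor.
After reordering factors and upper indices, which introduces a sign independent of $c$, the corresponding identity in \eqref{three} shows that $\Phi(\sum_cM_c)\in\Phi(P^{i,p-1})$.
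\end{proof}

\subsection{Restriction to abelian subgroups}\label{secabelian}

Fix $0\le p\le i$ and assume $n\ge 2i+p$.
Put
\begin{gather*}
 A=\{1,\dots,i+p\},\qquad C=\{i+p+1,\dots,i+2p\}.
\end{gather*}
A \emph{labelled partition} $\pi$ is a partition of the set $A$ into blocks $I_c$ of size at least $2$, one for each label $c\in C$, and any number $m\ge0$ of unlabelled blocks $J_1,\dots,J_m$.
We regard each block as a word by listing it in decreasing order, and put
\begin{gather*}
 \bfm_\pi=\prod_{c\in C}\bt^{I_c}_c\prod_{j=1}^m\bw^{J_j}\in P^{i,p},
\end{gather*}
with the factors in any fixed order.
A monomial in $P^{i,p}$ has weight $(C,A)$ only if it is zero or its lower and upper indices enumerate $C$ and $A$, respectively.
So the $\bfm_\pi$ span the subspace of $P^{i,p}$ of weight $(C,A)$.

\begin{proposition}\label{indep}
The classes $\Phi(\bfm_\pi)\in R^i$, where $\pi$ ranges over the labelled partitions, are linearly independent.
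\end{proposition}

\begin{proof}
Fix $\pi$.
We give each block $K$ a \emph{root} $r\in[n]\setminus A$.
The root of a labelled block is its label.
The unlabelled blocks receive distinct roots outside $A\cup C$, which is possible because $m\le |A|-2p=i-p\le n-|A\cup C|$.
The sets $K^+=K\cup\{r\}$ are pairwise disjoint.

If $K$ is labelled, write $K=\{a_0<a_1<\dots<a_k\}$.
If $K$ is unlabelled, write $K=\{a_1<\dots<a_k\}$ and put $a_0=r$.
In both cases $k\ge1$ is the degree of the corresponding factor of $\bfm_\pi$.
Define $g_1,\dots,g_k\in\IA_n$ by
\begin{align*}
 g_1(x_r)&=[x_{a_1},x_{a_0}]\,x_r,\\
 g_j(x_u)&=x_{a_j}x_ux_{a_j}^{-1}\qquad(2\le j\le k,\ u\in\{r,a_0,\dots,a_{j-1}\}),
\end{align*}
all other generators being fixed.
(If $a_0=r$, then $g_1$ conjugates $x_r$ by $x_{a_1}$.)
For $l<j$, the automorphism $g_l$ preserves the subgroup $\langle x_r,x_{a_0},\dots,x_{a_{j-1}}\rangle$, on which $g_j$ is conjugation by $x_{a_j}$, and both automorphisms fix the remaining generators, including $x_{a_j}$.
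Hence $g_l$ and $g_j$ commute.
Automorphisms from different blocks involve disjoint sets of generators, so they also commute.
Together they define a homomorphism $\rho:\Z^i\to\IA_n$.

The algebra $H^*(\Z^i,\Q)$ is the exterior algebra on the basis dual to these $i$ generators.
For a given block, let $y_j$ be the class dual to $g_j$.
Apply $\rho^*$ to the coefficients of $B$, that is, compute in $H^*(\Z^i,\Q)\otimes_RB$.
The non-zero values of $\tau(g_j)$ on the basis of $H$ are $\tau(g_1)(e_r)=e_{a_1}\wedge e_{a_0}$ and $\tau(g_j)(e_u)=e_{a_j}\wedge e_u$, with $j$ and $u$ as above.
So, up to the order of the two factors, the only non-zero products of two basis elements are
\begin{gather*}
 \xi^{a_1}\xi^{a_0}=y_1\xi^r,\qquad
 \xi^{a_j}\xi^u=y_j\xi^u\quad(2\le j\le k,\ u\in\{r,a_0,\dots,a_{j-1}\}),
\end{gather*}
for the various blocks.
This table has two consequences:
\begin{enumerate}
\item[(a)] $\xi^{a_k}\cdots\xi^{a_1}\xi^{a_0}=y_k\cdots y_1\,\xi^r$, as we see by multiplying from left to right.
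\item[(b)] $\rho^*t^I_c=0$ unless $c$ and all letters of $I$ lie in a single set $K^+$. Hence $\rho^*w^J=0$ unless all letters of $J$ lie in a single set $K^+$.
\end{enumerate}

If $K$ is labelled, then $\rho^*t^K_r=y_k\cdots y_1$ by (a).
If $K$ is unlabelled, consider $\rho^*w^K=\sum_u\rho^*t^{Ku}_u$.
The terms with $u\in K$ have a repeated upper index and vanish, and those with $u\notin K^+$ vanish by (b).
The remaining term $u=r$ equals $y_k\cdots y_1$ by (a).
Multiplying over all blocks, we find that $\rho^*\Phi(\bfm_\pi)$ is, up to sign, the product of all $i$ exterior generators.
In particular, it is non-zero.

Now let $\pi'$ be a labelled partition with $\rho^*\Phi(\bfm_{\pi'})\ne0$.
By (b), each block of $\pi'$ lies in a block of $\pi$, and the block of $\pi'$ labelled $c$ lies in the block of $\pi$ labelled $c$.
So either $\pi'=\pi$, or $\pi'$ has more blocks than $\pi$.

Given a non-trivial linear combination of the classes in the statement, choose $\pi$ with the largest number of blocks among those with non-zero coefficient.
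The associated map $\rho^*$ kills every term except that of $\pi$, so the combination is non-zero.
\end{proof}

\subsection{The stable Albanese homology of $\IA_n$}

Using \eqref{Wdual}, we define
\begin{gather*}
 F_i:H_i^A(\IA_n,\Q)=(R^i)^*\to(\tP^i)^*\cong W_i
\end{gather*}
to be the dual of the restriction of $\Phi$ to $\tP^i$.

\begin{theorem}[Cf.\;\cite{KatadaAlb}]\label{main}
For $n\ge3i$, the map $F_i$ is an isomorphism of $\GL(n,\Q)$-representations.
\end{theorem}

\begin{proof}
By Proposition \ref{surj}, it remains to show that $\Phi$ is injective on $\tP^i$.
Each $\tP^{i,p}$ is a quotient of a direct sum of copies of $T_{p,i+p}$, so it is a direct sum of representations $V_{\lambda,\mu}$ with $|\lambda|=p$ and $|\mu|=i+p$.
For different values of $p$, these have no irreducible constituent in common.
Hence, if $\tP^i\cap\ker\Phi$ is non-zero, then it contains a copy of some $V_{\lambda,\mu}$ lying in a single $\tP^{i,p}$.

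Since $n\ge3i\ge2i+p$, we can take $A$ and $C$ as in Section \ref{secabelian}.
By Lemma \ref{weight}, this copy contains a non-zero vector of weight $(C,A)$.
That vector is a non-trivial linear combination of the $\bfm_\pi$ and is killed by $\Phi$, contrary to Proposition \ref{indep}.
\end{proof}

\begin{remark}
By \eqref{three}, the class $t^I_c$ is obtained by contracting $|I|-1$ copies of $\tau$ along a chain, and $w^J$ by closing such a chain into a loop.
Thus $F_i$ consists of the contractions of $H_i^A(\IA_n,\Q)\subset{\bigwedge}^iU_1$ along disjoint unions of chains and loops, one for each shape, followed by the projection onto the traceless part.
As the classes are alternating, a different choice of contracted legs changes each component only by a sign.
The map in \cite{Katada} is also built from two kinds of contractions, and no comparison of conventions is needed: by Theorem \ref{main} and a count of dimensions, any linear map on $H_i^A(\IA_n,\Q)$ whose image contains $W_i$ is an isomorphism onto $W_i$.
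\end{remark}

\section{Two consequences of the proof}

\subsection{The algebra structure of the Albanese cohomology}

Let $Q$ be the quotient of ${\bigwedge}^*U_1^*$ by the ideal generated by the left sides of \eqref{IH}.
These are the directed IH-relations of \cite{Lindell}.
We recover the stable quadraticity proved in \cite{KatadaAlb}, together with explicit relations.

\begin{corollary}[Cf.\;\cite{KatadaAlb,Lindell}]
The natural map $Q^i\to H_A^i(\IA_n,\Q)$ is an isomorphism for $n\ge3i$.
\end{corollary}

\begin{proof}
The construction of $B$ and $\Phi$ and the proof of Proposition \ref{surj} use only the relations \eqref{IH} and the fact that the $t^{ab}_c$ are generators.
They therefore apply with $Q$ in place of $R$, and $\Phi$ factors as a composite of surjections $\tP^i\to Q^i\to R^i$.
This composite is injective by Theorem \ref{main}.
\end{proof}

\subsection{Smaller ranks}

The hypothesis $n\ge3i$ was used only through the inequality $n\ge2i+p$, which gives the following refinement.

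\begin{corollary}
The map $F_i$ is injective for all $n>i$.
It is an isomorphism on the $V_{\lambda,\mu}$-isotypic components whenever $n\ge2i+|\mu|$.
\end{corollary}

\begin{proof}
The first assertion is dual to Proposition \ref{surj}.
The $V_{\lambda,\mu}$-isotypic component of $W_i$ is zero or dual to an isotypic component of $\tP^{i,p}$ with $p=|\mu|$.
The proof of Theorem \ref{main} shows that $\Phi$ is injective on $\tP^{i,p}$ for $n\ge2i+p$.
\end{proof}

\end{document}
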